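\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sym}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Alt}{\mathcal{A}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\sgn}{sgn}

\subjclass[2020]{Primary 20C30; Secondary 05E10}

\title[Symmetric and hyperoctahedral characters]{A short proof of the character relationship between symmetric and hyperoctahedral groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L\"ubeck and Prasad showed that, on products of even cycles with at most one fixed point, an irreducible character of $\Sym_{2n}$ or $\Sym_{2n+1}$ either vanishes or is given, up to sign, by an irreducible character of the hyperoctahedral group $B_n$. We obtain their theorem, for both symmetric groups at once and with the explicit sign, from a four-line computation with the Frobenius character formula.
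\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\geq 1$, let $e$ be $0$ or $1$, and put $m=2n+e$. Let $G=\Sym_m$ permute the symbols $\pm1,\dots,\pm n$, together with the symbol $0$ if $e=1$. The involution $w_0\colon i\mapsto -i$ has as its centralizer in $G$ the hyperoctahedral group $B_n=(\Z/2)^n\rtimes\Sym_n$. Guided by the analogy with Shintani descent, L\"ubeck and Prasad \cite{LP} compared the characters of these two groups by means of two maps:
\begin{enumerate}
\item a basechange map $BC$, from irreducible representations of $B_n$ to irreducible representations of $G$;
\item a norm mapping $\Nm$, from certain conjugacy classes of $G$ to conjugacy classes of $B_n$.
\end{enumerate}
With $\Theta(\pi)$ denoting the character of $\pi$, their main result \cite[Theorem 6.1]{LP} is the identity
$$\Theta(BC(\pi))(w)=\epsilon(BC(\pi))\,\Theta(\pi)(\Nm w),$$
where $\epsilon$ is an explicit sign, together with the assertions that $BC$ is injective and that its image consists of the irreducible representations whose character is nonzero at $w_0$. The purpose of this note is to give a simpler proof of all of this; see Theorem \ref{main}.

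The case $w=w_0$ appears in Lusztig \cite[p.~110]{Lu}. For $e=0$ the substance of the identity is a theorem of Littlewood \cite[pp.~143--146]{Li1}, whose history is told in \cite{Al}. Three ways of proving it should be compared with ours. The proof in \cite{LP} follows Littlewood. It factorizes Schur polynomials at the points $(x_1,\dots,x_k,-x_1,\dots,-x_k)$ and transfers the result to the symmetric group; a second factorization handles $e=1$, and an appendix by Ayyer evaluates the sign. Adin and Roichman \cite{AR} treat $e=0$, for more general wreath products, by matching the terms of the Murnaghan--Nakayama rules of the two groups and following the signs by induction. Finally, one can put a Jacobi--Trudi determinant into block form and apply the characteristic map. The skew version of this result, due to Farahat and Macdonald (see \cite{Fa}, \cite[I.5, Example 24]{Ma} and \cite{Al}), also reaches $e=1$.

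Each of these arguments takes apart a partition of $m$, and has to decide by its $2$-core whether the answer is zero. We go in the other direction. The Frobenius formula encodes a whole column of the character table of $G$ in the product of some power sums with a single monomial. We divide the variables into two sets, according to the parity of their exponent in a monomial, and apply the same formula in each set. What comes out is a column of the character table of $B_n$. Sorting the exponents gives $BC$, the sign of the sorting is $\epsilon$, and the characters which do not appear are those which vanish. No factorization theorem, rim hooks, ring of symmetric functions or theory of cores is needed, and the case $e=1$ costs one sentence. Apart from the Frobenius formula, we quote only the list of irreducible representations of $B_n$.

The tools are old, and it is only the argument made from them that is offered here. Separating exponents by their residues is Littlewood's idea. It also underlies the abacus \cite[\S2.7]{JK} and the treatment of wreath product characters by the infinite wedge, as in \cite{RZ}. Computing with antisymmetrized monomials is classical; see \cite{vL} for a systematic account. For $e=0$, Proposition \ref{key} below is equivalent to Littlewood's expansion of the plethysm $s_\lambda\circ p_2$ \cite[p.~351]{Li2}. He deduced that expansion from his character theorem, and other proofs of it are in \cite{CGR} and \cite{Wi}.

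\section{The norm mapping}

Let $X\subset G$ be the set of permutations which have exactly $e$ fixed points and whose other cycles all have even length. We regard $\Sym_n$ as the subgroup of $B_n$ preserving $\{1,\dots,n\}$.

\begin{definition}[Norm mapping]
If the nontrivial cycles of $w\in X$ have lengths $2\rho_1,\dots,2\rho_s$, then $\Nm w$ is an element of $\Sym_n\subset B_n$ whose cycles on $\{1,\dots,n\}$ have lengths $\rho_1,\dots,\rho_s$.
\end{definition}

This determines $\Nm w$ up to conjugacy, and its class in $B_n$ is the one used in \cite[\S2]{LP}. Note that $w_0\in X$ and $\Nm w_0=1$.

\section{Basechange of representations}

We write $\pi(\lambda)$ for the irreducible representation of $\Sym_{|\lambda|}$ attached to a partition $\lambda$, and $\Theta_\lambda$ for its character. The trivial group $\Sym_0$ and the empty partition are allowed.

Let $(\mu,\nu)$ be a bipartition of $n$, that is, a pair of partitions with $|\mu|=a$, $|\nu|=b$ and $a+b=n$. Extend $\pi(\mu)\boxtimes\pi(\nu)$ from $\Sym_a\times\Sym_b$ to $B_a\times B_b$ by letting the first $a$ sign changes act by $1$ and the last $b$ by $-1$, and induce to $B_n$. The representations $\pi(\mu,\nu)$ so obtained are the irreducible representations of $B_n$, each occurring once \cite[Chapter 4]{JK}. Write $\Theta_{\mu,\nu}$ for their characters.

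The cosets of $B_a\times B_b$ correspond to the $a$-element subsets of $\{1,\dots,n\}$, and they have representatives in $\Sym_n$. The formula for an induced character therefore gives, for $\sigma\in\Sym_n$,
\begin{equation}\label{ind}
\Theta_{\mu,\nu}(\sigma)=\sum_{I}\Theta_\mu(\sigma_I)\,\Theta_\nu(\sigma_{I'}).
\end{equation}
Here $I$ runs over the $\sigma$-stable subsets of size $|\mu|$, $I'$ is the complement of $I$, and $\sigma_I,\sigma_{I'}$ are the restrictions of $\sigma$.

Put $\delta_k=(k-1,\dots,1,0)$ and $\delta=\delta_m$. Partitions are padded with zeros as needed, so that every strictly decreasing sequence of $k$ nonnegative integers is $\lambda+\delta_k$ for a unique partition $\lambda$. Let
$$\gamma=\delta+(e,0,\dots,0).$$
Thus $\gamma$ lists $2n-1,\dots,1,0$, preceded by $2n+1$ if $e=1$. Its even entries are $2n-2,\dots,2,0$, and its odd entries are $2(n+e)-1,\dots,3,1$.

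For a bipartition $(\mu,\nu)$ of $n$, let $\beta(\mu,\nu)$ be obtained from $\gamma$ by adding $2\mu_i$ to its $i$-th even entry and $2\nu_j$ to its $j$-th odd entry, for all $i$ and $j$. The even entries of $\beta(\mu,\nu)$ are strictly decreasing, and so are the odd entries. In particular all the entries are distinct, and their sum exceeds that of $\delta$ by $e+2n=m$.

\begin{definition}[Basechange]
Let $\lambda(\mu,\nu)$ be the partition of $m$ such that $\lambda(\mu,\nu)+\delta$ is the decreasing rearrangement of $\beta(\mu,\nu)$, and set
$$BC(\pi(\mu,\nu))=\pi(\lambda(\mu,\nu)).$$
For a partition $\lambda$ of $m$ with $2k+e$ odd parts, set $\epsilon(\pi(\lambda))=\epsilon(\lambda)=(-1)^k$.
\end{definition}

The map $BC$ is injective, since the even entries of $\lambda(\mu,\nu)+\delta$ determine $\mu$ and the odd entries determine $\nu$.

\begin{lemma}\label{sign}
The permutation which puts $\beta(\mu,\nu)$ in decreasing order has sign $\epsilon(\lambda(\mu,\nu))$.
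\end{lemma}

\begin{proof}
Sort $\beta=\beta(\mu,\nu)$ by repeatedly exchanging two adjacent entries which are in increasing order. Entries of equal parity are in decreasing order and remain so; hence the two entries exchanged always have opposite parity. Adjacent entries of $\delta$ also have opposite parity. So the two corresponding entries of $\beta-\delta$ have the same parity, and the exchange changes the parity of both. Each exchange thus alters the number of odd entries of $\beta-\delta$ by $\pm2$. This number is $e$ at the start. At the end it is the number $2k+e$ of odd parts of $\lambda(\mu,\nu)$. The number of exchanges is therefore congruent to $k$ modulo $2$.
\end{proof}

\begin{remark}
These are the map and the sign of \cite{LP}; we explain this only for the sake of comparison. Write $\lambda=\lambda(\mu,\nu)$ with $m$ parts, in keeping with the parity convention of \cite[Proposition 3.1]{LP}. Its $\beta$-numbers are the entries of $\beta(\mu,\nu)$, so its $2$-quotient is $(\mu,\nu)$ by definition. Its $2$-core then has size $m-2n=e$, and so is empty or $(1)$. This is the description of $BC$ in \cite[Definition 3.2]{LP}.

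The sign is given in \cite{LP} both as $(-1)^k$ and through a shuffle permutation. For $e=0$ the shuffle is our sorting permutation, up to inversion. For $e=1$ the shuffle is taken relative to $(2n+1,2n,\dots,1)$, whose pattern of parities differs from that of $\gamma$ by $n$ adjacent exchanges; this accounts for the factor $(-1)^n$ in \cite[Definition 5.2]{LP}. Thus Lemma \ref{sign} also recovers \cite[Proposition 5.4]{LP}, the result of Ayyer's appendix.
\end{remark}

\section{Example of basechange to $\Sym_4$ and $\Sym_5$}

For $n=2$ we have $\gamma=(3,2,1,0)$ when $G=\Sym_4$, and $\gamma=(5,3,2,1,0)$ when $G=\Sym_5$. The five irreducible representations of $B_2$ give the following table.
$$
\begin{array}{cc|ccc|ccc}
\mu&\nu&\beta(\mu,\nu)&\lambda(\mu,\nu)&\epsilon&\beta(\mu,\nu)&\lambda(\mu,\nu)&\epsilon\\ \hline
\emptyset&[2]&(7,2,1,0)&[4]&+&(9,3,2,1,0)&[5]&+\\
{[2]}&\emptyset&(3,6,1,0)&[3,1]&-&(5,3,6,1,0)&[2^2,1]&+\\
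{[1]}&[1]&(5,4,1,0)&[2^2]&+&(7,3,4,1,0)&[3,1^2]&-\\
\emptyset&[1^2]&(5,2,3,0)&[2,1^2]&-&(7,5,2,1,0)&[3,2]&+\\
{[1^2]}&\emptyset&(3,4,1,2)&[1^4]&+&(5,3,4,1,2)&[1^5]&+
\end{array}
$$
Every partition of $4$ occurs. The partitions of $5$ which do not occur are $[4,1]$ and $[2,1^3]$, and their characters are indeed zero on the cycle types $(2,2,1)$ and $(4,1)$.

\section{A formula of Frobenius}

For a list of variables $t=(t_1,\dots,t_k)$, write $t^\alpha=t_1^{\alpha_1}\cdots t_k^{\alpha_k}$ and $t^2=(t_1^2,\dots,t_k^2)$. Let $\Alt_t=\sum_\tau\sgn(\tau)\tau$ be the antisymmetrizer, the sum being over the permutations of these variables. For polynomials $f,g$ with complex coefficients, write
$$f\sim_t g\quad\text{if}\quad \Alt_tf=\Alt_tg.$$
We use two rules.
\begin{enumerate}
\item[(a)] We have $\tau f\sim_t\sgn(\tau)f$. In particular $t^\alpha\sim_t0$ if two entries of $\alpha$ are equal.
\item[(b)] Let $t$ consist of $k$ of the variables in a list $x$. If $f\sim_tg$, and if $h$ is a polynomial in $x$ which is symmetric in $t$, then $hf\sim_xhg$.
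\end{enumerate}
Rule (a) is clear. Rule (b) holds because $\Alt_t(hf)=h\Alt_tf$ and $\Alt_x\Alt_t=k!\,\Alt_x$.

For a permutation $u$ with cycles of lengths $\rho_1,\dots,\rho_s$, fixed points included, put
$$p_u(t)=\prod_{i=1}^s\bigl(t_1^{\rho_i}+\dots+t_k^{\rho_i}\bigr).$$
The Frobenius character formula (\cite[4.10]{FH}, \cite[I, (7.8)]{Ma}) states that, for $u\in\Sym_d$ and $k\geq d$,
$$p_u(t)\,\Alt_t(t^{\delta_k})=\sum_{|\lambda|=d}\Theta_\lambda(u)\,\Alt_t(t^{\lambda+\delta_k}).$$
As $p_u(t)$ is symmetric, this reads
\begin{equation}\label{frob}
p_u(t)\,t^{\delta_k}\ \sim_t\ \sum_{|\lambda|=d}\Theta_\lambda(u)\,t^{\lambda+\delta_k}.
\end{equation}
The relation remains true when every variable is replaced by its square, since this substitution commutes with permutations of the variables.

From now on $x=(x_1,\dots,x_m)$, and $\sim$ means $\sim_x$.

\begin{prop}\label{key}
For $w\in X$,
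$$p_w(x)\,x^\delta\ \sim\ \sum_{(\mu,\nu)}\Theta_{\mu,\nu}(\Nm w)\,x^{\beta(\mu,\nu)},$$
where the sum is over all bipartitions of $n$.
\end{prop}

\begin{proof}
Put $\sigma=\Nm w$, so that $p_w(x)=p_\sigma(x^2)(x_1+\dots+x_m)^e$. For $i>1$ the monomial $x_ix^\delta$ has the same exponent on $x_{i-1}$ and $x_i$, so (a) gives $(x_1+\dots+x_m)^ex^\delta\sim x^\gamma$.

Let $y=(y_1,\dots,y_n)$ list, in order, the variables with even exponent in $x^\gamma$, and let $z=(z_1,\dots,z_{n+e})$ list those with odd exponent. With $Z=z_1\cdots z_{n+e}$, we have
$$x^\gamma=Z\,y^{2\delta_n}z^{2\delta_{n+e}},\qquad x^{\beta(\mu,\nu)}=Z\,y^{2(\mu+\delta_n)}z^{2(\nu+\delta_{n+e})}.$$
Letting $I$ run over all $\sigma$-stable subsets of $\{1,\dots,n\}$, we find
\begin{align*}
p_w(x)\,x^\delta\ &\sim\ p_\sigma(x^2)\,x^\gamma\\
&=\ Z\sum_I\Bigl(p_{\sigma_I}(y^2)\,y^{2\delta_n}\Bigr)\Bigl(p_{\sigma_{I'}}(z^2)\,z^{2\delta_{n+e}}\Bigr)\\
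&\sim\ Z\sum_I\ \sum_{|\mu|=|I|,\ |\nu|=|I'|}\Theta_\mu(\sigma_I)\,\Theta_\nu(\sigma_{I'})\ y^{2(\mu+\delta_n)}z^{2(\nu+\delta_{n+e})}\\
&=\ \sum_{(\mu,\nu)}\Theta_{\mu,\nu}(\sigma)\,x^{\beta(\mu,\nu)}.
\end{align*}
The first line is (b) with $t=x$. For the second, write each factor of $p_\sigma(x^2)$ as its $y$-part plus its $z$-part and multiply out; $I$ is the union of the cycles for which the $y$-part is chosen. The third line is \eqref{frob}, applied in $y^2$ and then in $z^2$. There are enough variables, as $|I|,|I'|\leq n$, and rule (b) applies, as $Z$ is symmetric in $z$ and the two brackets have no variable in common. The last line is \eqref{ind}.
\end{proof}

\section{The theorem}

\begin{thm}[L\"ubeck--Prasad]\label{main}
Let $G$ be $\Sym_{2n}$ or $\Sym_{2n+1}$. The map $BC$ from irreducible representations of $B_n$ to irreducible representations of $G$ is injective, and
$$\Theta(BC(\pi))(w)=\epsilon(BC(\pi))\,\Theta(\pi)(\Nm w)$$
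for every irreducible representation $\pi$ of $B_n$ and every $w\in X$. An irreducible representation of $G$ outside the image of $BC$ has character zero on all of $X$. In particular,
$$\Theta(BC(\pi))(w_0)=\epsilon(BC(\pi))\dim\pi,$$
and an irreducible representation of $G$ lies in the image of $BC$ if and only if its character is nonzero at $w_0$.
\end{thm}

\begin{proof}
Injectivity was seen in \S3. Let $w\in X$. Apply \eqref{frob} to the left side of Proposition \ref{key}, and sort the exponents on the right side by (a) and Lemma \ref{sign}. This gives
$$\sum_{|\lambda|=m}\Theta_\lambda(w)\,x^{\lambda+\delta}\ \sim\ \sum_{(\mu,\nu)}\epsilon(\lambda(\mu,\nu))\,\Theta_{\mu,\nu}(\Nm w)\,x^{\lambda(\mu,\nu)+\delta}.$$
The only term of $\Alt_x(x^{\lambda+\delta})$ with strictly decreasing exponents is $x^{\lambda+\delta}$, so the two sides are equal as polynomials. Since the partitions $\lambda(\mu,\nu)$ are distinct, comparing coefficients gives both the identity and the vanishing. The last assertions follow from $\Nm w_0=1$ and $\dim\pi\neq0$.
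\end{proof}

We end with two illustrations.

\medskip
\noindent{\bf Example 1:} Let $w$ be a $4$-cycle in $\Sym_4$. Then $z=(x_1,x_3)$, $y=(x_2,x_4)$, and
\begin{align*}
p_w(x)\,x^\delta&=x^{(7,2,1,0)}+x^{(3,6,1,0)}+x^{(3,2,5,0)}+x^{(3,2,1,4)}\\
&\sim x^{(7,2,1,0)}+x^{(3,6,1,0)}-x^{(5,2,3,0)}-x^{(3,4,1,2)}\\
&\sim x^{(7,2,1,0)}-x^{(6,3,1,0)}+x^{(5,3,2,0)}-x^{(4,3,2,1)}.
\end{align*}
In the second line the exponents are sorted within $y$ and within $z$, and the coefficients are the nonzero character values of $B_2$ at the transposition $\Nm w$. In the third line they are sorted completely, and the coefficients are the nonzero character values of $\Sym_4$ at $w$.

\medskip
\noindent{\bf Example 2:} Take $G=\Sym_9$ and $\mu=\nu=[1^2]$, so that $\pi(\mu,\nu)$ has dimension $6$. Here $\beta(\mu,\nu)=(11,9,8,5,6,3,2,1,0)$. One exchange sorts this sequence, and subtracting $\delta$ leaves $\lambda=[3,2^2,1^2]$. Hence $\Theta_\lambda(w_0)=-6$, in agreement with the table in \cite[\S4]{LP}.

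\end{document}
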